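\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Free groups and cobordism of Gauss words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the cobordism group of Gauss words, or long free knots, contains a non-abelian free group. This subgroup is detected by homomorphisms to finite $2$-groups.
\end{abstract}
\maketitle

\section*{Introduction}

A Gauss word records the order in which a long curve passes through its double points. It is what remains of a long knot diagram when one forgets the over/under-crossings, the signs, and the ambient surface. Gauss words modulo the Reidemeister moves are also called long free knots. Their cobordism classes form a group $\N$ under concatenation. It is a common quotient of the cobordism groups of nanowords $\N_c(\alpha,\tau)$, defined by Turaev \cite{tu1} for all non-empty sets $\alpha$ with involution~$\tau$.

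Turaev proved that $\N_c(\alpha,\tau)$ is non-abelian when $\tau$ has three or more orbits, and when $\tau\neq\id$ has two orbits \cite[Theorem 4.1.2]{tu1}. His proof relies on letters carrying different labels. It leaves undecided the basic case of $\N$, where there are no labels. We settle this case by showing that the Gauss words
$$U=XABCBXDADC,\qquad V=XABYDAZXYZDCTCBT$$
freely generate a free subgroup of $\N$. We also show that every finite $2$-group is a quotient of a finite index subgroup of $\N$. In particular, no group $\N_c(\alpha,\tau)$ is solvable.

Let us describe the closest earlier work. The existence of non-slice free knots is due to Ilyutko and Manturov, see \cite{im}, \cite{ma1}. Manturov's invariant in \cite{ma1} is a signed count of the odd letters. Chrisman \cite{ch} proved that the concordance group of long virtual knots is non-abelian; his invariants use the crossing data absent from a Gauss word. Fedoseev and Manturov \cite{fm} give a sliceness criterion for words with only odd letters. Such a criterion bears on a subgroup of $\N$ rather than on the quotients of $\N$, and we do not use it. In \cite{ma2}, Manturov defines a homotopy invariant of long free knots with values in a group of exponential growth and lists non-commutativity among the directions for further work.

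Our invariants are built in two steps. First, we use Manturov's signs of the odd letters to attach an integer index to certain even letters, and we show that the index extends over any cobordism. For knots on surfaces, an index with this property is supplied by intersection numbers, see \cite{tu2}. Here there is no ambient surface, and the index has to be extracted from the word itself. Second, we let the index decide which of two strands passes over the other and propagate labels along the word by a Wirtinger-type rule. The labels act by involutions, so that crossing signs are not needed. This step draws on involutory quandles \cite{jo}, on Milnor's link groups \cite{mi}, and on the labeling of abstract surface diagrams, cf.\ \cite{amy}. For products of $U^{\pm1}$ and $V^{\pm1}$, the labels reproduce an iterated mod $2$ version of the Magnus embedding \cite{mag}.

Section \ref{s1} contains the definitions and the statement of the main theorem. The index is constructed in Section \ref{s2} and the homomorphisms to $2$-groups in Section~\ref{s3}. The main theorem is proved in Section \ref{s4}. We end with a few remarks and questions. All manifolds and their maps are smooth.

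\section{Gauss words and their cobordisms}\label{s1}

\subsection{The group $\N$}\label{group}
A {\it Gauss word} is a finite word in which every letter has exactly two entries. Gauss words are considered up to renaming the letters. For an entry $p$, we denote by $p'$ the other entry of the same letter. To multiply two Gauss words, we make their sets of letters disjoint and concatenate them.

We recall two moves from \cite{tu1}. The {\it triangle move} is
$$x\,AB\,y\,AC\,z\,BC\,t\ \longmapsto\ x\,BA\,y\,CA\,z\,CB\,t,$$
where $A,B,C$ are distinct letters and $x,y,z,t$ are words. A {\it surgery} is a move
$$x_1v_1x_2v_2\cdots x_kv_kx_{k+1}\ \longmapsto\ x_1x_2\cdots x_{k+1},$$
where $v_1\cdots v_k$ is a Gauss word, every $v_r$ has even length, and there is a permutation of the letters of $v_1\cdots v_k$ carrying every $v_r$ into $v_r$ read backwards. The first and second Reidemeister moves are instances of surgery. Two Gauss words are {\it cobordant} if they are related by a sequence of triangle moves, surgeries, and the inverse moves. The cobordism classes form a group $\N$, in which the inverse of a word is obtained by reading it backwards.

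A nanoword over a non-empty set $\alpha$ with involution $\tau$ is a Gauss word whose letters are labeled by elements of $\alpha$. The group $\N_c(\alpha,\tau)$ is defined by the same moves, subject to conditions on the labels. We need only the fact that forgetting the labels gives an epimorphism $\N_c(\alpha,\tau)\to\N$, see \cite[Section 3.4]{tu1}.

\subsection{The main theorem}
Let $F$ be the free group with generators $u,v$. Let $\varphi:F\to\N$ be the homomorphism carrying $u,v$ to the classes of the words $U,V$ from the Introduction.

\begin{theor}\label{main}
The homomorphism $\varphi$ is injective. Moreover, for any normal subgroup $H\subset F$ whose index is a power of $2$, there is a homomorphism $\rho$ from $\N$ to a finite $2$-group such that $\Ker(\rho\varphi)\subset H$.
\end{theor}

\begin{corol}\label{cor}
For any non-empty set $\alpha$ with involution $\tau$, the group $\N_c(\alpha,\tau)$ contains a free group of infinite rank. Every finite $2$-group is a quotient of a finite index subgroup of $\N_c(\alpha,\tau)$.
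\end{corol}

Both statements are proved in Section \ref{s4}. The rest of this section sets up a geometric language for cobordisms.

\subsection{Square diagrams}\label{squares}
Set $Q=[0,1]^2$. A {\it square diagram} consists of a compact $1$-manifold $\Gamma$, an immersion $f:\Gamma\to Q$, and an involution $a\mapsto a'$ on $\Gamma$ such that

(i) $f^{-1}(\partial Q)=\partial\Gamma$, the curves $f(\Gamma)$ miss the vertical sides of $Q$ and are transversal to the horizontal sides, and the only multiple points of $f$ are transversal double points inside $Q$, called {\it crossings};

(ii) the involution has finitely many fixed points, none of them in $\partial\Gamma$, and it preserves the preimage of each horizontal side;

(iii) the crossings are partitioned into triples $\{z_1,z_2,z_3\}$, and the six preimages of a triple can be denoted $a_{ij}$, with distinct $i,j\in\{1,2,3\}$, so that $f(a_{ij})=z_i$ and $a_{ij}'=a_{ji}$.

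Thus a square diagram imitates the preimage of the double curves of a generic surface, as in \cite{ma1}, \cite{fm}. The triples correspond to the triple points and the fixed points to the branch points. No ambient $3$-manifold is assumed. We keep the notation of (iii) throughout, and we call the image of a small neighborhood of $a_{ij}$ the {\it branch} $a_{ij}$.

The points of $f(\partial\Gamma)$ on the bottom side, read from left to right and paired by the involution, form a Gauss word $w_0$. The top side gives a Gauss word $w_1$ in the same way. We say that the diagram {\it connects} $w_0$ to $w_1$.

\begin{lemma}\label{moves}
Two Gauss words related by a triangle move or a surgery are connected by a square diagram.
\end{lemma}

\begin{proof}
For a triangle move, space the entries evenly on both horizontal sides and join corresponding entries by straight segments. There are three crossings, one for each transposed pair, all at height $1/2$. The involution exchanges the two segments of each letter and preserves the height.

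For a surgery, let $p\mapsto\overline p$ be the reflection reversing the entries of each $v_r$. It has no fixed entries, and the symmetry condition says that it commutes with $p\mapsto p'$. Join each such $p$ to $\overline p$ by an arc and join the remaining entries to their copies on the top side. All these arcs can be chosen disjoint. The involution $p\mapsto p'$ extends to the arcs proportionally to arc length. An arc carried to itself is reversed and contains one fixed point.
\end{proof}

\subsection{Labelings}\label{labelings}
Consider a square diagram. A point of $\Gamma$ is {\it regular} if its image is not a crossing. The components of the set of regular points are the {\it edges}; the involution permutes them. The components of $Q-f(\Gamma)$ are the {\it regions}. Each vertical side of $Q$ lies in a single region.

\begin{lemma}\label{ext}
Let $E$ be a set. Suppose that to each edge and each direction of crossing it there is assigned a permutation of $E$, opposite directions giving inverse permutations. Suppose that the product of the four permutations around any crossing is the identity. Then every $x\in E$ determines a unique labeling of the regions by elements of $E$ which is equal to $x$ on the left side of $Q$ and changes across the edges by the given permutations.
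\end{lemma}

\begin{proof}
Join the left side to a region by a generic path and apply to $x$ the permutations met on the way. Since $Q$ is simply connected, two such paths are related by a generic homotopy. This homotopy passes through finitely many tangencies with edges and finitely many crossings. Neither event changes the result.
\end{proof}

For example, let $\Delta$ be a union of components of $\Gamma$. There is a unique labeling $\nu_\Delta$ with values in $\ZZ/2\ZZ$ which vanishes on the left side and changes precisely across the edges of $\Delta$. If the curves of $\Delta$ are cooriented, then counting intersections with signs lifts $\nu_\Delta$ to a labeling with values in $\ZZ$.

If a labeling $\lambda$ does not change across the edge containing a regular point $a$, we write $\lambda(a)$ for its value on both sides of this edge. If $\lambda$ is constant around a crossing $z$, we write $\lambda(z)$ for this constant.

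\section{The index}\label{s2}

\subsection{Principal letters}\label{principal}
Let $w$ be a Gauss word. A letter of $w$ is {\it even} or {\it odd} according to the parity of the number of entries strictly between its two entries. For an entry $p$, let $e(p)$ and $o(p)$ be the numbers, modulo $2$, of the entries preceding $p$ that belong to even and to odd letters, respectively. If $p$ is an entry of an odd letter, set
$$\sign(p)=(-1)^{o(p)+e(p')}.$$
In this case $e(p)+o(p)=e(p')+o(p')$, and therefore $\sign(p)=\sign(p')$. These are the signs counted by Manturov, see \cite{ma1} and \cite[Section 2.1]{ma2}.

The {\it height} $h(p)\in\ZZ$ of an entry $p$ is the sum of the signs of all entries of odd letters preceding $p$. An even letter with entries $p,p'$ is {\it principal} if $h(p')-h(p)$ is even. The {\it index} of an entry $p$ of a principal letter is
$$\ind(p)=\frac{h(p')-h(p)}{2}\in\ZZ.$$

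An {\it indexed word} is a Gauss word with an integer function $\ind$ on its entries such that $\ind(p')=-\ind(p)$. Deleting from $w$ all non-principal letters and keeping the indices computed in $w$, we obtain an indexed word $P(w)$. For any Gauss words $w_1,w_2$,
\begin{equation}\label{mult}
P(w_1w_2)=P(w_1)\,P(w_2).
\end{equation}
Indeed, every letter of $w_1$ has two entries. So placing $w_1$ in front of $w_2$ does not change $e$ and $o$ on $w_2$, and it changes $h$ by a constant.

\subsection{Examples}\label{examples}
1. In the word $U=XABCBXDADC$, the letter $X$ is even and the letters $A,B,C,D$ are odd. At the first entries $p$ of $A,B,C,D$, the pairs $(o(p),e(p'))$ before reduction modulo $2$ are
$$(0,2),\quad(1,1),\quad(2,2),\quad(4,2).$$
All signs are thus equal to $+1$. The entries of $X$ have heights $0$ and $4$. Writing the indices as subscripts, we obtain
$$P(U)=X_2\,X_{-2}.$$

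2. In the word $V=XABYDAZXYZDCTCBT$, the letters $X,Y,Z,T$ occupy the positions $(1,8)$, $(4,9)$, $(7,10)$, $(13,16)$ and are even. The letters $A,B,C,D$ occupy the positions $(2,6)$, $(3,15)$, $(12,14)$, $(5,11)$ and are odd. Their pairs $(o(p),e(p'))$ are
$$(0,2),\quad(1,7),\quad(5,7),\quad(2,6),$$
and again all signs are equal to $+1$. The heights of the entries of $X,Y,Z,T$ are $(0,4)$, $(2,4)$, $(4,4)$, $(6,8)$. Hence
$$P(V)=X_2\,Y_1\,Z_0\,X_{-2}\,Y_{-1}\,Z_0\,T_1\,T_{-1}.$$

\subsection{Extension of the index}
A square diagram is {\it indexed} if it is provided with a locally constant function $\ind:\Gamma\to\ZZ$ such that $\ind(a')=-\ind(a)$ for all $a\in\Gamma$ and
\begin{equation}\label{add}
\ind(a_{12})+\ind(a_{23})=\ind(a_{13})
\end{equation}
for every triple of crossings. The last condition does not depend on the numbering of the triple. An indexed square diagram connects two indexed words.

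\begin{lemma}\label{index}
If Gauss words $w_0,w_1$ are connected by a square diagram, then $P(w_0),P(w_1)$ are connected by an indexed square diagram.
\end{lemma}

\begin{proof}
We extend to the given diagram first the parity, then the height, and finally the index. The extension of the parity is due to Manturov \cite{ma1}; we include the argument.

Set $\nu=\nu_\Gamma$. At a regular point $a\in\Gamma$ pick a tangent direction $\xi$, and let $\xi'$ be its image under the involution. Let $L(\xi)$ be the region lying to the left of $f(\Gamma)$ at $f(a)$ with respect to $\xi$. Set
$$\pi(a)=\nu(L(\xi))+\nu(L(\xi'))\in\ZZ/2\ZZ.$$
Reversing $\xi$ changes both summands. So $\pi(a)$ is well defined, and $\pi(a')=\pi(a)$. When $a$ passes through $a_{ij}$, the point $a'$ passes through $a_{ji}$, and again both summands change. Thus $\pi$ extends to a locally constant function on $\Gamma$. Call a component of $\Gamma$, and each of its points, {\it even} if $\pi=1$ on it and {\it odd} if $\pi=0$. On a horizontal side, $\nu$ counts the preceding entries modulo $2$. Therefore this terminology agrees with the parity of the letters of $w_0$ and $w_1$.

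We claim that for every triple of crossings,
\begin{equation}\label{parity}
\text{the number of even points among $a_{12},a_{13},a_{23}$ is $1$ or $3$.}
\end{equation}
Pick directions at these three points and transport them to $a_{21},a_{31},a_{32}$. Let $L_{ij}$ be the quadrant at $z_i$ lying to the left of the branch $a_{ij}$ just before this branch reaches $z_i$. Then $\pi(a_{ij})=\nu(L_{ij})+\nu(L_{ji})$. The two quadrants selected at $z_i$ are adjacent: if one branch heads east and the other north, they are the north-west and the south-west quadrants. So each $z_i$ contributes $1$ to $\pi(a_{12})+\pi(a_{13})+\pi(a_{23})$, and \eqref{parity} follows.

Let $e$ and $o$ be the labelings $\nu_\Delta$ for $\Delta$ the union of the even and of the odd components, respectively. For an odd regular point $a$, the value $e(a')$ is defined. Coorient the curve at $a$ from the side where $o=e(a')$ to the side where $o\neq e(a')$. We check that this coorientation does not flip when $a$ passes through an odd point $a_{12}$. By \eqref{parity}, there are two cases. If $a_{13}$ is odd and $a_{23}$ is even, then the value of $o$ on each side of the curve changes at $z_1$, and $e(a')$ changes at $z_2$. If $a_{13}$ is even and $a_{23}$ is odd, then none of these values changes. Hence the odd components are cooriented, and $o$ lifts to a labeling $h$ with values in $\ZZ$ as in Section \ref{labelings}. Crossing an odd edge at $a$ from a region $R$ increases $h$ by
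\begin{equation}\label{step}
(-1)^{o(R)+e(a')}.
\end{equation}
On the horizontal sides, $h$ is therefore the height of Section \ref{principal}.

For an even regular point $a$, set $d(a)=h(a')-h(a)$. Let $a$ pass through an even point $a_{12}$. If $a_{13}$ and $a_{23}$ are even, then $h(a)$ and $h(a')$ do not change. Otherwise both $a_{13}$ and $a_{23}$ are odd. Then both branches at $z_3$ are odd, and $e(z_3)$ is defined. By \eqref{step}, the numbers $h(a)$ and $h(a')$ increase respectively by
$$(-1)^{o(a)+e(z_3)}\qquad\text{and}\qquad(-1)^{o(a')+e(z_3)},$$
where $o(a),o(a')$ are taken before the passage. So the parity of $d(a)$ does not change. If $d(a)$ is even, then $o(a)=o(a')$, the two increments are equal, and $d(a)$ itself does not change.

Let $\Gamma_0$ be the union of the even components on which $d$ is even. It is invariant under the involution, and $\ind=d/2$ extends to a locally constant function on $\Gamma_0$ with $\ind(a')=-\ind(a)$. Suppose that two of the points $a_{12},a_{13},a_{23}$ lie in $\Gamma_0$. By \eqref{parity}, all three points are even. Then the values $h(z_i)$ are defined, and $d=h(z_j)-h(z_i)$ near $a_{ij}$. It follows that the third point lies in $\Gamma_0$ and that \eqref{add} holds. Thus $\Gamma_0$ with the restriction of $f$ is an indexed square diagram. It connects $P(w_0)$ to $P(w_1)$.
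\end{proof}

\section{Homomorphisms to finite $2$-groups}\label{s3}

\subsection{A family of involutions}
We define recursively finite sets $S_0\subset S_1\subset\cdots$ and vector spaces $E_0,E_1,\ldots$ over $\ZZ/2\ZZ$. Set $S_0=\{\ast\}$. Given $S_i$, let $E_i$ be the vector space with basis $\{[y]\}_{y\in S_i}$, and set $S_{i+1}=S_i\amalg E_i$. The elements of
$$S=\bigcup_i S_i=\{\ast\}\amalg E_0\amalg E_1\amalg\cdots$$
are called {\it symbols}. The {\it rank} of a symbol is given by $\rk(\ast)=-1$ and $\rk(x)=i$ for $x\in E_i$.

With a symbol $y$ we associate a rank-preserving map $\sigma_y:S\to S$. It fixes all symbols of rank $\leq\rk(y)$. On $E_i$ with $i>\rk(y)$, it is defined by induction on $i$:
\begin{equation}\label{sigma}
\sigma_y\bigl([t_1]+\cdots+[t_m]\bigr)=[y]+[\sigma_y(t_1)]+\cdots+[\sigma_y(t_m)]
\end{equation}
for $m\geq0$ and $t_1,\ldots,t_m\in S_i$.

\begin{lemma}\label{alg}
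(i) For every symbol $y$, we have $\sigma_y^2=\id$.

(ii) If $\rk(y)\leq\rk(z)$, then $\sigma_y\sigma_z\sigma_y=\sigma_{\sigma_y(z)}$.

(iii) For every $i\geq0$, the restrictions of the maps $\sigma_y$ to $E_i$ generate a finite $2$-group.
\end{lemma}

\begin{proof}
We verify (i) and (ii) on a symbol $x$ by induction on $\rk(x)$. Claim (i) is obvious if $\rk(x)\leq\rk(y)$. Otherwise write $x=\sum_j[t_j]$. Since $\sigma_y(y)=y$,
$$\sigma_y^2(x)=[y]+[y]+\sum_j[\sigma_y^2(t_j)]=x.$$
If $\rk(x)\leq\rk(z)$, then both sides of (ii) fix $x$. Otherwise write $x=\sum_j[t_j]$. Since both $\sigma_y$ and $\sigma_z$ fix $y$,
$$\sigma_y\sigma_z\sigma_y(x)=[y]+[\sigma_y(z)]+[y]+\sum_j[\sigma_y\sigma_z\sigma_y(t_j)]=\sigma_{\sigma_y(z)}(x).$$

To prove (iii), let $G_i$ be the group of permutations of $S_i$ generated by the maps $\sigma_y$. By \eqref{sigma}, an element of $G_{i+1}$ acts on $E_i$ by an affine map whose linear part is induced by the action of this element on $S_i$. So the kernel of the restriction $G_{i+1}\to G_i$ embeds in the group of translations of $E_i$. As $G_0$ is trivial, all $G_i$ are finite $2$-groups. The group in (iii) is a quotient of $G_{i+1}$.
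\end{proof}

\subsection{The action of indexed words}\label{action}
Fix $n\geq0$ and set $\Omega_n=E_0\times\cdots\times E_n$. Let $w$ be an indexed word and $x=(x_0,\ldots,x_n)\in\Omega_n$. Place the entries of $w$ on a horizontal segment; they divide it into intervals. For $i=0,1,\ldots,n$ in turn, we define a labeling $\lambda_i$ of these intervals by elements of $E_i$. The leftmost interval receives the label $x_i$. Across an entry $p$, the label is transformed by
\begin{equation}\label{rule}
\begin{cases}
\sigma_\ast&\text{if $\ind(p)$ is odd},\\
\sigma_y\ \text{with}\ y=\lambda_{i-k}(p')&\text{if $\ind(p)=-2k$ with $1\leq k\leq i$},\\
\id&\text{otherwise}.
\end{cases}
\end{equation}
In the second case $\ind(p')$ is even and positive. So $\lambda_{i-k}$ takes the same value on both sides of $p'$, and $\lambda_{i-k}(p')$ denotes this value. Let $x\cdot w\in\Omega_n$ be the tuple of labels of the rightmost interval. It is clear that
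\begin{equation}\label{act}
x\cdot(w_1w_2)=(x\cdot w_1)\cdot w_2.
\end{equation}

The $i$-th coordinate of $x\cdot w$ is the image of $x_i$ under an element of the $2$-group of Lemma \ref{alg}(iii), and this element depends only on $w$ and $x_0,\ldots,x_{i-1}$. All self-maps of $\Omega_n$ of this triangular form make up a group $W_n$ acting on the right. It is an iterated wreath product of finite $2$-groups, and hence a finite $2$-group.

\begin{lemma}\label{inv}
If indexed words $w_0,w_1$ are connected by an indexed square diagram, then $x\cdot w_0=x\cdot w_1$ for all $x\in\Omega_n$.
\end{lemma}

\begin{proof}
We construct by induction on $i$ a labeling $\lambda_i$ of the regions by elements of $E_i$ which is equal to $x_i$ on the left side and obeys \eqref{rule} at all regular points of $\Gamma$. This will prove the lemma. Indeed, these labelings restrict on the horizontal sides to the labelings of $w_0$ and $w_1$, and the right side of $Q$ lies in a single region.

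Suppose that $\lambda_0,\ldots,\lambda_{i-1}$ are constructed. Call $a\in\Gamma$ {\it $i$-active} if $\ind(a)$ is odd or belongs to $\{-2,-4,\ldots,-2i\}$. The rule \eqref{rule} assigns to an $i$-active regular point $a$ an involution $\sigma_y$. We call $y$ the {\it $i$-symbol} of $a$. It is constant on each edge. Its rank is $-1$ if $\ind(a)$ is odd and $i+\ind(a)/2$ otherwise. By Lemma \ref{ext}, it suffices to check that the product of the involutions around a crossing $z_1$ is the identity. This is obvious if neither $a_{12}$ nor $a_{13}$ is $i$-active.

Suppose that just one of these points, say $a_{12}$, is $i$-active. We must show that the two halves of the branch $a_{12}$ have the same $i$-symbol. If $\ind(a_{12})$ is odd, both symbols are equal to $\ast$. Otherwise set $r=i+\ind(a_{12})/2$, so that $0\leq r<i$. The two symbols are the values of $\lambda_r$ near $z_2$ on the two sides of the branch $a_{23}$. Since $a_{13}$ is not $i$-active, its index is even and the number $s=i+\ind(a_{13})/2$ satisfies $s<0$ or $s\geq i$. By \eqref{add}, $\ind(a_{23})=2(s-r)$. Hence $a_{23}$ is not $r$-active, and the two symbols coincide.

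Suppose now that both $a_{12}$ and $a_{13}$ are $i$-active. Let $r$ and $s$ be the ranks of the $i$-symbols on these two branches. We may assume that $r\geq s$. The two halves of the branch $a_{13}$ have the same $i$-symbol, say $y$. This is clear if $s=-1$. If $s\geq0$, then the indices
$$\ind(a_{31})=2(i-s),\qquad\ind(a_{32})=2(r-s)$$
are even and non-negative, so that $\lambda_s$ is constant around $z_3$ and $y=\lambda_s(z_3)$.

We claim that the $i$-symbols on the two halves of the branch $a_{12}$ have the form $z$ and $\sigma_y(z)$. If $r=s$, then these two symbols are equal by the argument just given, and $\sigma_y$ fixes them. If $r>s$, then they are the values of $\lambda_r$ near $z_2$ on the two sides of the branch $a_{23}$. The index of $a_{23}$ is odd if $s=-1$ and is equal to $-2(r-s)$ if $s\geq0$. In both cases the branch $a_{23}$ is $r$-active with $r$-symbol $y$, and the claim follows. Up to inversion and cyclic permutation, the product around $z_1$ is thus
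$$\sigma_y\,\sigma_z\,\sigma_y\,\sigma_{\sigma_y(z)}.$$
It is the identity by Lemma \ref{alg}, because $\rk(y)\leq\rk(z)$.
\end{proof}

\begin{theor}\label{hom}
For every $n\geq0$, assigning to a Gauss word $w$ the permutation $x\mapsto x\cdot P(w)$ of $\Omega_n$ defines a homomorphism $\rho_n:\N\to W_n$.
\end{theor}

\begin{proof}
By Lemmas \ref{moves}, \ref{index}, and \ref{inv}, this permutation is preserved under triangle moves and surgeries on $w$. The assignment is multiplicative by \eqref{mult} and \eqref{act}.
\end{proof}

\section{The free subgroup}\label{s4}

\subsection{The orbit of zero}
For a group $G$, set $G^{(0)}=G$ and let $G^{(i+1)}$ be the subgroup generated by the squares of the elements of $G^{(i)}$. These subgroups are normal in $G$, and $G^{(i)}/G^{(i+1)}=H_1(G^{(i)};\ZZ/2\ZZ)$. If $G$ is a finite $2$-group, then $G^{(i)}=1$ for all large $i$.

\begin{lemma}\label{magnus}
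For every $n\geq0$, the kernel of $\rho_n\varphi:F\to W_n$ is contained in $F^{(n)}$.
\end{lemma}

\begin{proof}
Let $F$ act on $\Omega_n$ via $\rho_n\varphi$. Apply \eqref{rule} to the indexed words $P(U)$ and $P(V)$ computed in Section \ref{examples}. Both $u$ and $v$ preserve the coordinate $x_0$. For $i\geq1$, Lemma \ref{alg} gives
$$(x\cdot u)_i=\sigma_{x_{i-1}}(x_i),\qquad
(x\cdot v)_i=\sigma_\ast\sigma_{x_{i-1}}\sigma_\ast(x_i)=\sigma_{\sigma_\ast(x_{i-1})}(x_i).$$
Let $\Omega'\subset\Omega_n$ be the set of all $x$ such that $x_0=0$ and, for all $i\geq1$, the vector $x_i$ is a sum of basis vectors $[t]$ with $t\in E_{i-1}$. A map $\sigma_y$ with $y\in E_{i-1}$ fixes all such~$t$. So for $x\in\Omega'$ and $i\geq1$,
\begin{equation}\label{uv}
(x\cdot u)_i=x_i+[x_{i-1}],\qquad(x\cdot v)_i=x_i+[\sigma_\ast(x_{i-1})].
\end{equation}
In particular, $u$ and $v$ map the finite set $\Omega'$ to itself. Hence $\Omega'$ is invariant under~$F$.

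For $g\in F$, let $s_i(g)\in E_i$ be the $i$-th coordinate of $(0,\ldots,0)\cdot g\in\Omega'$. We prove by induction on $i\leq n$ that
\begin{equation}\label{claim}
s_i(g_1)=s_i(g_2)\quad\Longleftrightarrow\quad g_1g_2^{-1}\in F^{(i)}.
\end{equation}
The lemma follows by taking $i=n$ and $g_2=1$.

For $i=0$, both sides of \eqref{claim} always hold. Assume \eqref{claim} for $i-1$. Let $K$ be the Cayley graph of $F/F^{(i-1)}$. Its vertices are the cosets $\overline g$, and each vertex $\overline g$ is the origin of an edge $(\overline g,u)$ leading to $\overline{gu}$ and of an edge $(\overline g,v)$ leading to $\overline{gv}$. We have $\pi_1(K,\overline1)=F^{(i-1)}$. By the induction assumption, the formulas
$$(\overline g,u)\mapsto s_{i-1}(g),\qquad(\overline g,v)\mapsto\sigma_\ast(s_{i-1}(g))$$
define a map from the set of edges of $K$ to $E_{i-1}$ which is injective on the edges of each type. The basis vector $[\ast]$ has coefficient $0$ in $s_{i-1}(g)$ and coefficient $1$ in $\sigma_\ast(s_{i-1}(g))$. So this map is injective on the set of all edges. It embeds the space of mod $2$ one-chains of $K$ in $E_i$.

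By \eqref{uv}, the vector $s_i(g)$ is the mod $2$ chain of the path in $K$ which starts at $\overline1$ and spells $g$. Two such paths have the same chain if and only if they have the same endpoint and the loop they form is trivial in $H_1(K;\ZZ/2\ZZ)=F^{(i-1)}/F^{(i)}$. This is \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $F/H$ is a finite $2$-group, then $F^{(n)}\subset H$ for some $n$. By Lemma \ref{magnus}, we can take $\rho=\rho_n$.

The same lemma shows that $\Ker\varphi\subset\bigcap_nF^{(n)}$. It is well known that this intersection is trivial; here is the argument. A shortest non-trivial element of $F^{(n)}$ spells an embedded cycle in the Cayley graph of $F/F^{(n)}$. This cycle is non-zero in mod $2$ homology, so the element does not lie in $F^{(n+1)}$. Thus the minimal length of a non-trivial element of $F^{(n)}$ strictly increases with $n$. \qed

\subsection{Proof of Corollary \ref{cor}}
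Any lifts of $U$ and $V$ to $\N_c(\alpha,\tau)$ generate a free group of rank $2$, and its commutator subgroup is free of infinite rank.

Let $G$ be a finite $2$-group. The groups $F^{(k)}$ are free. Their indices in $F$ are finite and tend to infinity, and hence so do their ranks. So for some $k$, there is an epimorphism $F^{(k)}\to G$. Its kernel contains $F^{(n)}$ for some $n\geq k$. By Lemma \ref{magnus}, this epimorphism factors through the subgroup $\rho_n\varphi(F^{(k)})$ of $W_n$. The preimage of this subgroup in $\N_c(\alpha,\tau)$ has finite index and maps onto $G$. \qed

\section{Further remarks and questions}\label{s5}

\subsection{A direct check of non-commutativity}
The homomorphism $\rho_2$ already distinguishes $UV$ from $VU$. Let $0$ be the zero vector of $E_1$. By \eqref{uv},
$$s_2(uv)=[0]+[\sigma_\ast(s_1(u))],\qquad s_2(vu)=[\sigma_\ast(0)]+[s_1(v)].$$
The vectors $\sigma_\ast(s_1(u))$, $\sigma_\ast(0)$, $s_1(v)$ are non-zero. So $[0]$ occurs in the first sum and not in the second.

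\subsection{Virtual knots}
Lemmas \ref{index} and \ref{inv} apply to all square diagrams, not only to those of Lemma \ref{moves}. A concordance of long virtual knots is a sequence of Reidemeister moves, births, deaths, and saddles which sweeps out an abstract square, see \cite{bn}. The preimages of the classical crossings trace a square diagram on it. Therefore the homomorphisms $\rho_n$ are defined on the concordance group of long virtual knots. They depend only on the underlying Gauss word. Any two long virtual knots with Gauss words $U$ and $V$ thus generate a free group of rank $2$, and they still do so if crossing changes and virtualization are added to the allowed moves.

\subsection{Counting indices}
In an indexed square diagram, the components of a given index $k\geq1$ have an even number of endpoints in total. So the number of entries of index $k$ in $P(w)$, taken modulo $2$, defines a homomorphism $\N\to\ZZ/2\ZZ$. Together these homomorphisms map $\N$ to $\bigoplus_{k\geq1}\ZZ/2\ZZ$. Let $J$ be a new letter and $m\geq1$. In the word $JU^mJ$, all $8m$ entries of odd letters have sign $-1$, and $J$ is the only letter with an entry of index $4m$. Hence the image of $\N$ is infinite, and no group $\N_c(\alpha,\tau)$ is finitely generated. For $\tau\neq\id$, this was proved in \cite{tu1}.

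\subsection{Questions}
We have not computed $\N$. If all letters of $w$ are even, then all indices vanish and $\rho_n(w)=1$ for every $n$. Is every such word cobordant to the empty word? Does $\N$ have a non-abelian free quotient? Our labelings exist because the square is simply connected, and they give no estimate for the slice genus of free knots. The problem of finding such estimates is raised in \cite{fikm}.

\end{document}
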